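\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}

\def\Z{\ensuremath{\mathbb{Z}}}
\def\Q{\ensuremath{\mathbb{Q}}}
\def\P{\ensuremath{\mathbb{P}}}
\def\R{\ensuremath{\mathbb{R}}}
\def\<{\ensuremath{\langle}}
\def\>{\ensuremath{\rangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Smooth, complete varieties with no smooth surface through a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each dimension $n \geq 3$ we construct a smooth, complete toric variety in which every surface that meets the dense torus passes through a fixed point and has embedding dimension $n$ there. No subvariety of dimension at least three through a general point carries a numerically nontrivial nef line bundle, and every cycle of dimension between $1$ and $n-2$ is rationally equivalent to an effective cycle.
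\end{abstract}

A cycle class on a smooth, complete variety is called nef if it has nonnegative degree on every subvariety of complementary dimension. On a smooth projective variety, complete intersections supply smooth subvarieties of every dimension that have nef classes, pass through a given point, and avoid any given finite set of other points. We ask how much of this survives without projectivity.

Earlier examples concern curves and divisors. Hironaka constructed a smooth, complete threefold containing a numerically trivial effective curve \cite[Appendix B, 3.4.1]{Hartshorne}. Fujino conjectured that a smooth, complete toric variety always has a nontrivial nef line bundle \cite{Fujino}. Payne found a threefold with none \cite{Payne}, and Fujino and Payne gave such threefolds for every Picard number at least five \cite{FP}. Equivalently, every divisor on these threefolds passes through one of the finitely many torus-fixed points. This leaves room in higher codimension. For instance, the product of two such threefolds has no nontrivial nef line bundles, but its general point lies on a product of curves that has nef class and misses all fixed points. Every complete toric variety is isomorphic in codimension one to a projective one \cite{FujinoSato}, and one might expect that a surface in a variety of large dimension can always be chosen to miss a finite set. We show that, in every dimension, only curves need have this freedom.

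We work over an algebraically closed field of any characteristic, and subvarieties are closed and irreducible. Our result is the following.

\medskip

\noindent\textbf{Theorem.} {\it For all $n \geq 3$ and $m \geq 1$ there is a smooth, complete toric variety $X$ of dimension $n$, with dense torus $T$, that has the following properties.
\begin{itemize}
\item[\rm (A)] Every subvariety $V$ of dimension at least two that meets $T$ contains the $m$th infinitesimal neighborhood of some $T$-fixed point $x$. That is, the ideal of $V$ at $x$ lies in $\mathfrak{m}_x^{m+1}$.
\item[\rm (B)] On every subvariety of dimension at least three that meets $T$, all nef line bundles are numerically trivial.
\item[\rm (C)] For $1 \leq k \leq n-2$, every $k$-cycle on $X$ is rationally equivalent to an effective cycle.
\end{itemize}}

By (A), no smooth subvariety of dimension between $2$ and $n-1$ meets $T$. By (C), there are no nonzero nef classes of those dimensions. By (B), no subvariety of dimension at least three that meets $T$ has a nonconstant map to a projective variety.

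Property (A) also limits Chow's lemma: every surjection $f: Y \rightarrow X$ from a projective variety has a fiber of codimension at most two in $Y$. Otherwise, cut $Y$ by $\dim Y - 2$ general hyperplanes through a general point $y$. The section misses the fibers over the fixed points and meets the fiber through $y$ in a finite set. A component through $y$ then maps onto a surface that violates (A).

The proof passes from a surface to its tropicalization, which we view as a network of great circle arcs in equilibrium on a sphere. Such networks are the stationary one-dimensional varifolds of \cite{AA}, and are analogous to the spider webs of \cite{Connelly}. Identity (\ref{parts}) below is a case of their first variation formula. We block all of these networks at once by finitely many disjoint, very thin unimodular cones. The cones are laid down in one direction at a time, each time at a much finer scale, in a manner that recalls Nash's corrugations \cite{Nash}. As in \cite{Payne}, the obstruction is carried by a set of cones, and the rest of the fan plays no role.

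\vspace{10 pt}

A \emph{net} in $\R^n$ is a nonempty finite set of two-dimensional cones $\tau$ of a rational fan, with real weights $c_\tau > 0$, such that
\[
\sum_{\tau \supset \rho} c_\tau v_{\tau,\rho} \ \in \ \R \rho
\]
for every ray $\rho$. Here $v_{\tau,\rho}$ is a lattice point of $\tau$ which, together with the primitive generator $v_\rho$ of $\rho$, forms a basis for $\Z^n \cap \R\tau$. This is the balancing condition of \cite{FS}.

A net meets the unit sphere $S \subset \R^n$ in a graph $\Gamma$ whose edges are great circle arcs. Let $a_\tau$ be the covolume of $\Z^n \cap \R\tau$, and let $\mu$ be the measure on $\Gamma$ that is $c_\tau a_\tau$ times arc length on $\tau \cap S$. We always scale the weights so that $\mu(\Gamma) = 1$. At the vertex $\rho \cap S$, let $e_\tau$ be the unit tangent vector pointing into $\tau \cap S$. The component of $v_{\tau,\rho}$ orthogonal to $\rho$ is $a_\tau e_\tau/|v_\rho|$, so the balancing condition says that
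\begin{equation} \label{balance}
\sum_{\tau \supset \rho} c_\tau a_\tau e_\tau \ = \ 0.
\end{equation}

Parametrize each edge by arc length, and write a prime for the derivative along it. For $i < j$, set $\alpha_{ij} = x_i x_j' - x_j x_i'$. Since $x$ and $x'$ are orthogonal unit vectors,
\begin{equation} \label{lagrange}
\sum_{i<j} \alpha_{ij}^2 \ = \ 1.
\end{equation}
Fix $i<j$ and write $\alpha = \alpha_{ij}$. Since $x'' = -x$, the function $\alpha$ is constant on each edge. It follows that
\begin{equation} \label{parts}
\int h' \alpha \, d\mu \ = \ 0
\end{equation}
for every smooth function $h$ on a neighborhood of $\Gamma$ in $S$. Indeed, integrating along the edges leaves only boundary terms. At a vertex $p$ these add up to $-h(p)(p_i e_j - p_j e_i)$, where $e$ is the left side of (\ref{balance}).

Let $(r,\theta)$ be polar coordinates in the $(x_i,x_j)$-plane, regarded as functions on $\R^n$. Then $|\alpha| \leq r \leq 1$ on $\Gamma$. Where $r > 0$ we have $\alpha = r^2 \theta'$, and hence $\alpha^2 \leq \theta'\alpha$. Suppose $\chi: S \rightarrow [0,1]$ is smooth and supported in $\{r>0\}$, and $g$ is a smooth function near $\Gamma \cap \supp \chi$ with $dg = d\theta$. Taking $h = \chi g$ in (\ref{parts}) gives $\int \chi \theta' \alpha \, d\mu = -\int g \chi' \alpha \, d\mu$, and therefore
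\begin{equation} \label{basic}
\int \chi \alpha^2 \, d\mu \ \ \leq \ \ \int |g| \, |\chi'| \, |\alpha| \, d\mu.
\end{equation}
We will arrange that $g$ can be a sawtooth function of small amplitude, with its jumps hidden inside cones of our fan.

\vspace{10 pt}

For $a \in \Z^n_{\geq 0}$, write $\deg a = a_1 + \cdots + a_n$. Let $G$ be the set of $w \in \R^n_{>0}$ such that
\[
m \cdot \max_k w_k \ < \ (m+1) \cdot \min_k w_k
\]
and the numbers $\< a, w \>$, for $a \in \Z^n_{\geq 0}$ with $\deg a \leq m$, are distinct. This set is open, nonempty, and invariant under positive scaling and permutation of coordinates. By a \emph{unimodular cone} we mean a cone $\sigma = A(\R^n_{\geq 0})$, where $A$ is a positive multiple of a matrix in $GL_n(\Z)$. Its \emph{core} is the subset $A(G)$ of its interior, and its \emph{trace} is $\sigma \cap S$.

Unimodular cones can be arbitrarily close to flat ones, in the following sense: \emph{every singular real $n \times n$ matrix $A$ is a limit of positive multiples of matrices in $GL_n(\Z)$.} To see this, factor $A$ through $\R^{n-1}$, approximate both factors by rational matrices, and rescale. This reduces us to the case where $A$ is integral. Smith normal form then gives $A = M D M'$, with $M, M' \in GL_n(\Z)$ and $D$ an integral diagonal matrix of determinant zero. If $J$ is the permutation matrix of an $n$-cycle, then
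\[
\det(kD + J) \ = \ k^n \det D + \det J \ = \ \pm 1
\]
for every positive integer $k$, and $\frac{1}{k} M(kD+J)M'$ converges to $A$.

Put $\eta = 1/(2n)$. Call a finite family of unimodular cones \emph{admissible} if the traces are pairwise disjoint and have diameter less than $\eta$. A net \emph{avoids} the family if it misses all of the cores. We claim that, \emph{for any $i<j$, every admissible family can be enlarged to an admissible family such that}
\begin{equation} \label{goal}
\int \alpha_{ij}^2 \, d\mu \ \ \leq \ \ 5\eta^2
\end{equation}
\emph{for every net that avoids it.} We keep the notation $\alpha$, $r$, $\theta$ from above. All choices in the proof are independent of the net.

We first reduce to an estimate away from the given cones. Let $\sigma_1, \ldots, \sigma_p$ be those given cones whose traces meet $\{ r \geq 2\eta \}$. We have $r > \eta$ on the trace of $\sigma_k$, so $\sigma_k$ projects to a strongly convex cone in the $(x_i,x_j)$-plane. Hence $\theta$ has a smooth branch near this trace. Choose a smooth function $\chi_k : S \rightarrow [0,1]$ that is supported in the domain of that branch and equals $1$ on an open neighborhood $U_k$ of the trace. We may take the supports to be disjoint from each other and from the traces of the other given cones. The set
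\[
F \ = \ \Big( \{ x \in S : r(x) \geq 2\eta \} \, \cup \, \bigcup_k \supp \chi_k \Big) \ \setminus \ \bigcup_k U_k
\]
is compact, lies in $\{r > 0\}$, and misses all of the given cones. Each $d\chi_k$ vanishes outside $F$. So (\ref{basic}), with $\chi = \chi_k$ and $g = \theta$, gives
\[
\sum_k \int_{U_k} \alpha^2 \, d\mu \ \ \leq \ \ C \int_F |\alpha| \, d\mu
\]
for a constant $C$ independent of the net. Outside $F$ and the $U_k$ we have $|\alpha| \leq r < 2\eta$. Using $\alpha^2 \leq |\alpha|$ on $F$ and the Cauchy--Schwarz inequality, we get
\begin{equation} \label{reduction}
\int \alpha^2 \, d\mu \ \ \leq \ \ 4\eta^2 + (1+C) \Big( \int_F \alpha^2 \, d\mu \Big)^{1/2}.
\end{equation}
It is therefore enough to add cones that make $\int_F \alpha^2 \, d\mu$ as small as we please.

Next we attach a flat cone to each point $q \in F$. Choose an open neighborhood $U$ of $q$ in $S$ that has diameter less than $\eta$ and misses the given cones. Measure $\theta$ from $q$. Let $P$ be the half-hyperplane $\{ r>0, \ \theta = 0 \}$, let $W$ be its linear span, and let $R_t$ be the rotation by angle $t$ in the $(x_i,x_j)$-plane. Fix $w \in G$, and choose vectors $u_1, \ldots, u_n$ that span $W$ and satisfy $\sum w_k u_k = 0$. For $\epsilon > 0$, let $A$ be the matrix whose $k$th column is
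\[
\frac{q}{w_1 + \cdots + w_n} + \epsilon u_k.
\]
Then $Aw = q$. The image of $A$ is $W$, because $A$ is injective on the hyperplane where the coordinates sum to zero. Take $\epsilon$ and $\beta \in (0,\pi/2)$ so small that the columns of $A$ lie in $P$ and
\[
R_t A(\R^n_{\geq 0}) \cap S \ \subset \ U \qquad \mbox{for } |t| \leq \beta.
\]
Choose a linear map $B: W \rightarrow \R^n$ with $AB = \mathrm{id}_W$ and $Bq = w$, and a compact neighborhood $\Omega$ of $q$ in $P \cap S$ with $B(\Omega) \subset G$. Then
\[
Q \ = \ \bigcup_{|t| \leq \beta} R_t \Omega
\]
is a compact neighborhood of $q$ in $S$, on which $\theta$ takes values in $[-\beta,\beta]$. Let $\psi: S \rightarrow [0,1]$ be a smooth function that is supported in the interior of $Q$ and equals $1$ near $q$. By compactness, we can fix finitely many points $q$, with these data, so that the sets $\{\psi = 1\}$ cover $F$.

Now let $\delta > 0$. For each of the chosen points $q$, take a subdivision
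\[
-\beta = t_0 < t_1 < \cdots < t_s < t_{s+1} = \beta
\]
with steps at most $\delta$. Do this so that the half-hyperplanes $R_{t_l}P$, for all $q$ and $1 \leq l \leq s$, are distinct, and hence disjoint. Approximate the singular matrix $R_{t_l}A$ by a positive multiple $A_l$ of a matrix in $GL_n(\Z)$, and add the cones $A_l(\R^n_{\geq 0})$ to the family. As $A_l$ tends to $R_{t_l}A$, the trace of the new cone tends to a compact subset of $U \cap R_{t_l}P$. So the enlarged family is admissible if the approximations are close enough.

The map $A_l B$ tends to the restriction of $R_{t_l}$ to $W$. Its image is therefore eventually a hyperplane $\{\lambda_l = 0\}$, where the linear form $\lambda_l$ can be taken to tend to $r \sin(\theta - t_l)$. For close enough approximations, the following hold.
\begin{itemize}
\item[(i)] At points of $Q$ where $|\theta - t_l| \geq \delta$, the form $\lambda_l$ has the sign of $\theta - t_l$.
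\item[(ii)] The set $Q \cap \{\lambda_l = 0\}$ lies in the core $A_l(G)$.
\end{itemize}
Statement (i) follows from compactness, since $|\theta - t_l| < \pi$ on $Q$. If (ii) failed along a sequence of approximations $A^{(\nu)} \rightarrow R_{t_l}A$, there would be points $y_\nu \in W$ with $A^{(\nu)} B y_\nu \in Q$ and $By_\nu \notin G$. The $y_\nu$ are bounded, since the maps $A^{(\nu)}B$ converge to an isometric embedding. A limit point $y \in W$ satisfies $R_{t_l} y \in Q$, which forces $y \in \Omega$. Then $By \in G$, and this is impossible because $G$ is open.

Define a function on $Q$ by
\[
g(x) \ = \ \theta(x) - t_0 - \sum_{l \, : \, \lambda_l(x) > 0} (t_l - t_{l-1}).
\]
By (i), the sum includes every $l$ with $t_l \leq \theta(x) - \delta$ and no $l$ with $t_l \geq \theta(x) + \delta$. Hence $|g| \leq 2\delta$. If a net avoids the enlarged family, then by (ii) no $\lambda_l$ vanishes on $\Gamma \cap Q$. So $g - \theta$ is locally constant near $\Gamma \cap \supp \psi$, and (\ref{basic}) gives
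\[
\int \psi \alpha^2 \, d\mu \ \ \leq \ \ 2\delta \, \max_S |d\psi|.
\]
The finitely many functions $\psi$ were chosen before $\delta$. Summing over them bounds $\int_F \alpha^2 \, d\mu$ by a fixed multiple of $\delta$. For small $\delta$, inequality (\ref{goal}) now follows from (\ref{reduction}), and the claim is proved.

\vspace{10 pt}

Start with the empty family, and apply the claim once for each pair $i<j$. The cones of the resulting family meet only at the origin, so together with their faces they form a smooth fan $\Sigma$. By equivariant completion \cite{Sumihiro}, $\Sigma$ is a subfan of a complete fan. The latter has a smooth refinement in which no smooth cone is subdivided \cite[Theorem 11.1.9]{CLS}. Let $\Delta$ be such a refinement and set $X = X(\Delta)$, a smooth, complete toric variety.

A net that avoided the final family would satisfy (\ref{goal}) for all $i<j$. Summing these inequalities and using (\ref{lagrange}), we would have
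\[
1 \ = \ \sum_{i<j} \int \alpha_{ij}^2 \, d\mu \ \leq \ \binom{n}{2} \frac{5}{4n^2} \ < \ 1.
\]
Thus \emph{every net meets the core of some maximal cone of $\Delta$.} We deduce (A), (B), and (C) from this.

Recall that the tropicalization $\trop(Y)$ of a subvariety $Y \subset T$ is the set of $v \in \R^n$ such that, for every nonzero Laurent polynomial vanishing on $Y$, the minimum of $\< u, v \>$ over its exponents $u$ is attained at least twice. We use two standard facts. First, $\trop(Y)$ is the support of a rational fan of pure dimension $\dim Y$ with positive, balanced weights \cite[Theorem 3.3.5]{MS}. Second, if a complete fan has a subfan with support $\trop(Y)$, then the closure of $Y$ in its toric variety meets each orbit of codimension $k$ in dimension $\dim Y - k$, or not at all. See \cite{Tevelev} and \cite[Theorem 6.3.4, Proposition 6.4.7]{MS}.

To prove (A), we may replace $V$ by a surface in $V$ that meets $T$. Then $\trop(V \cap T)$ is the support of a net, so it contains a point $v$ in the core of a maximal cone $\sigma$. The coordinates of $v$ in the basis that spans $\sigma$ form a vector $w \in G$. Let $z_1, \ldots, z_n$ be the dual coordinates on the affine space $U_\sigma \subset X$. Suppose that a polynomial $f(z)$ vanishes on $V \cap U_\sigma$ and has a term of degree at most $m$. Any exponent $a$ of $f$ that minimizes $\< a, w \>$ satisfies
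\[
\deg a \cdot \min_k w_k \ \leq \ \< a, w \> \ \leq \ m \cdot \max_k w_k \ < \ (m+1) \cdot \min_k w_k.
\]
So $\deg a \leq m$, and the definition of $G$ shows that the minimum is attained only once. This contradicts $v \in \trop(V \cap T)$. Hence the ideal of $V \cap U_\sigma$ lies in $(z_1, \ldots, z_n)^{m+1}$, which is (A).

For (B) and (C), let $\pi: X' \rightarrow X$ be given by a smooth, projective refinement $\Delta'$ of $\Delta$, and let $H$ be an ample divisor on $X'$. We can obtain $\Delta'$ by resolving the fan of a large rational hyperplane arrangement, so we may also require the support of any given rational fan to be a union of cones of $\Delta'$. Write $V(\tau) \subset X'$ for the invariant subvariety of a cone $\tau$. Recall that invariant subvarieties generate the Chow groups of a toric variety \cite[Section 5.1]{Fulton}. We will use the following statement.
\begin{itemize}
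\item[$(*)$] \emph{Let $c: A_{n-2}(X') \rightarrow \R$ be a homomorphism that is nonnegative on the invariant subvarieties of dimension $n-2$ and zero on those that $\pi$ maps to a point. Then $c = 0$.}
\end{itemize}
To see this, put $c_\tau = c(V(\tau))$. For a ray $\rho$ and an integral vector $u \in \rho^\perp$, the divisor of the corresponding character on $V(\rho)$ is $\sum_{\tau \supset \rho} \< u, v_{\tau,\rho} \> V(\tau)$. So the $c_\tau$ satisfy the balancing condition. If $c \neq 0$, then the cones with $c_\tau > 0$ form a net, and one of them meets the interior of a maximal cone of $\Delta$. For that cone $\tau$, the image $\pi(V(\tau))$ is a point, so $c_\tau = 0$. This contradiction proves $(*)$.

To prove (B), let $V$ have dimension $d \geq 3$ and meet $T$. Choose $\Delta'$ with a subfan supported on $\trop(V \cap T)$, and let $V'$ be the closure of $V \cap T$ in $X'$. Let $L$ be the pullback to $V'$ of a nef line bundle on $V$. Since $X'$ is smooth, we can restrict classes of codimension two to $V'$ and define
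\[
c(\gamma) \ = \ \deg \big( L \cdot H^{d-3} \cdot \gamma \cdot [V'] \big).
\]
An invariant subvariety $V(\tau)$ of codimension two is the intersection of two invariant divisors, and $V'$ meets all orbits properly. So $V(\tau) \cdot [V']$ is an effective $(d-2)$-cycle supported on $V(\tau) \cap V'$, and $c(V(\tau)) \geq 0$. If $\pi(V(\tau))$ is a point, then $L$ is trivial on the components of this cycle, and $c(V(\tau)) = 0$. By $(*)$ we have $c = 0$. Taking $\gamma = H^2$ gives $L \cdot H^{d-1} \cdot [V'] = 0$.

Any curve $Z \subset V'$ is a component of an effective cycle whose class is a multiple of $H^{d-1} \cdot [V']$, cut out by general hypersurfaces of high degree containing $Z$. Since $L$ is nef, it follows that $L \cdot Z = 0$. Every curve in $V$ is the image of a curve in $V'$, so (B) holds.

To prove (C), note that an ample class on a toric variety is a rational combination of all the invariant divisors, with positive coefficients. By induction, $H^l \cdot V(\tau)$ is a positive rational combination of all the invariant subvarieties of codimension $l$ in $V(\tau)$. Let $1 \leq k \leq n-2$, and let $\varphi: A_k(X) \rightarrow \R$ be a homomorphism that is nonnegative on the invariant $k$-dimensional subvarieties $Z_1, \ldots, Z_N$ of $X$. Then
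\[
c(\gamma) \ = \ \varphi \big( \pi_* (H^{n-2-k} \cdot \gamma) \big)
\]
is nonnegative on invariant subvarieties. It vanishes on those that map to a point, since $k \geq 1$. By $(*)$ we have $\varphi(\pi_* H^{n-k}) = 0$. Each $Z_l$ is the image of an invariant $k$-dimensional subvariety of $X'$, so $\pi_* H^{n-k}$ is a positive combination of all the $Z_l$. Therefore $\varphi = 0$.

By duality of polyhedral cones, the classes $[Z_l]$ positively span $A_k(X) \otimes \Q$. In particular, $-\sum [Z_l]$ is a nonnegative rational combination of them. This gives a relation $\sum b_l [Z_l] = 0$ in $A_k(X)$ in which every $b_l$ is a positive integer. Adding a large multiple of this relation to any integer combination of the $[Z_l]$ makes it effective. This proves (C) and completes the proof of the theorem.

\vspace{10 pt}

Only the cones of $\Sigma$ entered the argument, so the theorem holds for every smooth completion of $\Sigma$, and the same fan works in all characteristics. If we allow singularities, every birational class of dimension $n$ contains a normal, complete variety with a finite subset that meets all surfaces through a general point. Indeed, its function field is a finite extension of that of $X$, and we may take the normalization of $X$ in this field and the preimage of the fixed points.

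The dimension bounds in (A) and (C) are sharp. In (C), the negative of a point or of a prime divisor is never equivalent to an effective cycle. For (A), take a relation $\sum b_\rho v_\rho = 0$ among all the rays of $\Delta$, with positive integer coefficients, and choose distinct scalars $s_\rho$. The map $t \mapsto \prod_\rho (t - s_\rho)^{b_\rho v_\rho} \in T$ extends to a nonconstant map $\P^1 \rightarrow X$ that meets only orbits of codimension at most one.

Finally, when $n$ is large, no smooth toric variety satisfies (A) or (B) for all subvarieties, including those in the boundary. This follows from an averaging argument of Nikulin \cite{Nikulin}. If $h_i = h_{n-i}$ are the even Betti numbers, then there are $\sum_i h_i \binom{i}{k}$ invariant subvarieties of dimension $k$ \cite[Section 4.5]{Fulton}. The average number of invariant surfaces in an invariant threefold is thus
\[
(n-2) \, \frac{\sum_i h_i \left( \binom{i}{2} + \binom{n-i}{2} \right)}{\sum_i h_i \left( \binom{i}{3} + \binom{n-i}{3} \right)} \ \leq \ 6 + o(1).
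\]
So some invariant threefold has Picard number at most three, and is projective by \cite{KS}. We do not know whether a nontoric smooth, complete variety of large dimension can have a finite subset that meets every surface without exception.

\begin{thebibliography}{99}

\bibitem{AA} W. Allard and F. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem{Connelly} R. Connelly, \emph{Rigidity and energy}, Invent. Math. \textbf{66} (1982), 11--33.

\bibitem{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Fujino} O. Fujino, \emph{On the Kleiman--Mori cone}, Proc. Japan Acad. Ser. A \textbf{81} (2005), 80--84.

\bibitem{FP} O. Fujino and S. Payne, \emph{Smooth complete toric threefolds with no nontrivial nef line bundles}, Proc. Japan Acad. Ser. A \textbf{81} (2005), 174--179.

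\bibitem{FujinoSato} O. Fujino and H. Sato, \emph{On non-projective complete toric varieties}, Exp. Math. (2025).

\bibitem{Fulton} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton Univ. Press, 1993.

\bibitem{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{KS} P. Kleinschmidt and B. Sturmfels, \emph{Smooth toric varieties with small Picard number are projective}, Topology \textbf{30} (1991), 289--299.

\bibitem{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Nikulin} V. Nikulin, \emph{On the classification of arithmetic groups generated by reflections in Lobachevsky spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 113--142.

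\bibitem{Payne} S. Payne, \emph{A smooth, complete threefold with no nontrivial nef line bundles}, arXiv:math/0501204.

\bibitem{Sumihiro} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem{Tevelev} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}

\end{document}
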